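\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\paragraph}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Buying Without Knowing the Rent:\\
Optimal Non-Clairvoyant Strategies for Aggregation on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Line Aggregation problem, requests arrive at points of a half-line and
accumulate delay cost until they are served. A service of length $b$ costs $b$
and clears all requests within distance $b$ of the origin. The single-phase
version, in which all requests arrive together and an adversary decides when
the game ends, is non-additive multislope ski rental with time-varying rents.
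In this paper we study non-clairvoyant strategies, which learn the delay rates
only as time passes. We show that the best possible randomized competitive
ratio for the single-phase problem is exactly $c=1/u\approx3.039$, where $u$
solves $(1-u)\int_u^1 e^v\,dv/v=e^u$. The lower bound extends to arbitrary
arrivals, for which the best known lower bound was $e$. We also show that the
best possible deterministic non-clairvoyant ratio is exactly $5$, both for a
single phase and for arbitrary arrivals.
\end{abstract}

\section{Introduction}

Many online problems ask how long to wait before paying for a remedy, and how
large a remedy to pay for. Each of the two questions is well understood when it
is asked alone. The first is ski rental, whose optimal competitive ratios are
$2$ (deterministic) and $\frac{e}{e-1}$ (randomized). The second is online
bidding, whose optimal ratios are $4$ and $e$~\cite{CKNY08}.

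The \emph{Line Aggregation} problem asks both questions at once. Requests
appear along a half-line, and each accumulates delay cost while it waits. At
any moment we may pay $b$ to serve all requests within distance $b$ of the
origin. The problem models the aggregation of control messages in a chain
network~\cite{KNR02,BKV12,BBC13}. Its core is the \emph{single-phase}
version~\cite{BBB15}, in which all requests are present at the start and the
game ends at an unknown time. Equivalently, there are several options with
increasing prices and decreasing rents, and each option is bought from scratch.

If future rents are known, then the two difficulties do not compound: the
single-phase ratios are $4$ and $e$, as in online bidding. The reason is that
the strategy can compute the purchase that will be optimal when the offline
cost reaches the next of a geometric sequence of budgets. This is impossible
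when the rents depend on future demand. Such a \emph{non-clairvoyant} strategy
pays rent while it learns whether a purchase is needed, and must still
overshoot when it buys. The best algorithms in the literature for Line
Aggregation, with ratios $5$~\cite{BBC13} and $e+1$~\cite{LRLT26}, are
non-clairvoyant, and the best lower bounds are $4$ and $e$. It is therefore
natural to ask what the best non-clairvoyant ratios are, and whether such
algorithms can reach these lower bounds.

\paragraph{Our results.}
Our main result is the exact randomized ratio of the single-phase problem. It
is $c=1/u\approx3.039$, where $u$ is the root in $(0,1)$ of
\begin{equation}\label{eq:u}
(1-u)\int_u^1\frac{e^v}{v}\,dv=e^u .
\end{equation}
We give an explicit $c$-competitive strategy, and prove that no strategy is
better. The lower bound also holds for arbitrary arrivals, so no
non-clairvoyant strategy for Line Aggregation is $e$-competitive. We first
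settle the simpler deterministic case, where the optimal ratio is $5$ even for
arbitrary arrivals.

We do not determine the randomized ratio for arbitrary arrivals; there we prove
only the lower bound $c$. Also, our hard inputs use rates that change over
time, so they do not apply to linear delays, for which the future is known when
a request arrives.

\paragraph{Related Work.}
Line Aggregation goes back to Khanna et al.~\cite{KNR02} and Brito et
al.~\cite{BKV12}. Bienkowski et al.~\cite{BBC13} give the deterministic
$5$-competitive algorithm \textsc{Balance} for linear delays. The lower bound
of $4$, and a $4$-competitive clairvoyant algorithm for the single-phase
problem, appear in~\cite{BBB15}. The work closest to ours is that of Lu et
al.~\cite{LRLT26}. They run \textsc{Balance} on a randomly shifted grid to
obtain the ratio $e+1$, prove a lower bound of $e$, and leave open the
deterministic and randomized gaps. When delays are replaced by deadlines, the
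optimal ratios are $4$~\cite{BBB15} and $e$~\cite{Lu26}, and they are attained
without knowing the deadlines in advance. Our results show that general delays
behave differently.

With constant rents, the single-phase problem is non-additive multislope ski
rental. Lotker et al.~\cite{LPR08} give an $e$-competitive randomized strategy
for it, and Azar et al.~\cite{ACR17} show that this is optimal.

Line Aggregation is also the special case of set cover with delay in which the
sets are nested. Azar et al.~\cite{ACKT20} give polylogarithmic
non-clairvoyant algorithms for general set systems. Le et al.~\cite{LUX23} show
that non-clairvoyant aggregation on trees has a polynomial lower bound.

We use several known techniques. Describing a randomized strategy by the
distribution of its state at each time follows~\cite{LPR08}. Increasing
fractional purchases multiplicatively against a dual solution is the method of
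Buchbinder et al.~\cite{BJN07}. Exponentially distributed durations are the
standard hard input for ski rental and TCP acknowledgment~\cite{Sei00,KKR03}.
The new ingredients are the threshold at which the multiplicative growth
starts, and a random input, stopped at the same threshold, that matches it.

\paragraph{Organization.}
Section~\ref{sec:model} defines the problem and the constant $c$.
Section~\ref{sec:det} treats deterministic strategies. The optimal randomized
strategy is presented in Section~\ref{sec:alg}, and the matching lower bound in
Section~\ref{sec:lb}.

\section{Problem Statement and Preliminary Observations}
\label{sec:model}

An instance is a finite set of \emph{requests}. Each has a release time, a
\emph{position} $x>0$, and a \emph{rate} $r(t)\ge0$, which is a right-continuous
and piecewise continuous function of time. A \emph{service} of length $b$ costs
$b$ and serves every released request whose position is at most $b$. The
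\emph{delay} of a request is the integral of its rate from its release until it
is served. The cost of a schedule is the total length of its services plus the
total delay.

A strategy is \emph{non-clairvoyant} if at time $t$ it knows only the requests
released so far and their rates up to and including time $t$. As
in~\cite{ACKT20}, it may observe the rates of requests that it has already
served. Randomized strategies play against an oblivious adversary.

In the \emph{general} problem the release times are arbitrary, every rate has
infinite integral, and all requests must be served. In the \emph{single-phase}
problem all requests are released at time $0$, and the game ends at a time
$\tau$ that is unknown to the strategy. Only costs incurred before $\tau$
count. In this case we may merge requests with equal positions. We denote the
positions by $x_1<\dots<x_n$ and their rates by $r_1,\dots,r_n$, and we put
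$x_0=0$. An offline schedule needs at most one service, at time $0$, so
\begin{equation}\label{eq:opt}
\opt(\tau)=\min_{0\le i\le n}\Bigl(x_i+\sum_{j>i}\int_0^\tau r_j(t)\,dt\Bigr).
\end{equation}
In the language of ski rental, option $i$ has price $x_i$ and rent
$\sum_{j>i}r_j(t)$.

A strategy is $\rho$-competitive if its expected cost is at most
$\rho\cdot\opt+\beta$ on every instance. Our upper bounds have $\beta=0$. Our
lower bounds allow any constant $\beta$, and in the general problem they even
allow $\beta$ to depend on the set of positions.

Lower bounds are transferred from a single phase to the general problem by the
usual repetition (cf.~\cite{BBB15}). Fix a finite set of positions with maximum
$M$, and play $K$ phases one after another. Each phase starts by releasing one
new request at every position. When the phase ends, the rates of its requests
drop to $0$. After the last phase, all rates become $1$. The \emph{cost of a
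phase} consists of the services performed during the phase and the delay that
its requests pay during the phase.

\begin{observation}\label{obs:repeat}
The cost of a strategy is at least the sum of the costs of the phases. The
optimal cost is at most $M$ plus the sum of the single-phase optima of the
phases.
\end{observation}

Indeed, an offline schedule can act optimally in each phase and perform one
service of length $M$ at the end.

Finally, define
\[
I(v)=\int_v^1\frac{e^s}{s}\,ds\qquad(0<v\le1).
\]
On $(0,1]$, the function $(1-v)I(v)$ decreases from $\infty$ to $0$, while $e^v$
increases. Hence Eq.~\eqref{eq:u} has a unique root $u$. Numerically,
$0.3290<u<0.3291$. Throughout the paper $c=1/u$, so $3.038<c<3.040$.

\section{The Deterministic Ratio is 5}
\label{sec:det}

In this section we determine the best deterministic ratio. This serves as a
warm-up: it shows in a simple setting why a non-clairvoyant strategy pays both
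for waiting and for overshooting.

\begin{theorem}\label{thm:det}
The optimal competitive ratio of deterministic non-clairvoyant strategies is
$5$, both in the general problem and in the single-phase problem.
\end{theorem}

\paragraph{The upper bound.}
This part is essentially the algorithm of~\cite{BBC13}, and we include the
argument because our rates are arbitrary. For $j\in\mathbb Z$, \emph{class} $j$
consists of the requests with positions in $(2^{j-1},2^j]$. Each class has a
counter. It sums the integrals of the rates of the requests of the class that
were released since the last service of that class. When the counter reaches
$2^j/4$, we perform a service of length $2^j$ and reset the counter.

The services of class $j$ divide time into intervals, and the cost attributable
to each interval is at most $\frac54 2^j$. If the optimal schedule performs no
service longer than $2^{j-1}$ in the interval, then it pays all the delay
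recorded by the counter, and our cost is at most $5$ times this delay.
Otherwise we charge the interval to such a service. An optimal service of
length $h$ is charged at most once by each class $j$ with $2^{j-1}<h$. Its
total charge is thus less than $\frac54\cdot4h=5h$. The same charging covers
an interval that is cut short by the end of a single-phase game.

We note that the grid $e^{j+\xi}$, with $\xi$ uniform in $[0,1)$ and thresholds
$e^{j+\xi-1}$, turns this argument into the randomized bound $e+1$
of~\cite{LRLT26}.

\paragraph{The lower bound.}
Fix $0<\gamma<4$ and $\eps>0$ such that $\gamma'=\gamma(1+\eps)<4$. The
positions are $(1+\eps)^j$ for $0\le j\le J$, and $M=(1+\eps)^J$. For a
sequence of positions $b_1<b_2<\cdots$, let $s_k=b_1+\dots+b_k$. Let $a_0=1$
and $a_k=(1+\eps)b_k$, so that $a_k$ is the position that follows $b_k$. We say
that $b_{k+1}$ is \emph{wasteful} if $s_{k+1}\ge\gamma a_k$. The next lemma is
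the classical lower bound for online bidding (see~\cite{CKNY08}).

\begin{lemma}\label{lem:bid}
If $J$ is large enough, then every increasing sequence of positions that ends
with $M$ has a wasteful term.
\end{lemma}
\begin{proof}
Suppose that no term is wasteful. Then $s_1<4$, and
$s_{k+1}<\gamma'(s_k-s_{k-1})$ for $k\ge1$, where $s_0=0$. Let
$q_k=s_{k+1}/s_k$. We have $q_1<\gamma'$. For $k\ge2$, the inequality
$1-1/q\le q/4$ gives
\[
q_k<\gamma'(1-1/q_{k-1})\le(\gamma'/4)\,q_{k-1}.
\]
Thus $1<q_k<4(\gamma'/4)^k$, and so $k\le k_0$ for some $k_0$ that depends only
on $\gamma'$. It follows that every term is less than $4^{k_0+1}$, which is a
contradiction when $M\ge4^{k_0+1}$.
\end{proof}

We now describe a phase. Divide time into slots of length $\eta=\eps/(J+1)$.
During a slot, rate $1$ is given to the nearest request of the phase that was
not served before the slot began, and rate $0$ is given to the others. Consider
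the services that serve at least one new request of the phase, and let $b_k$ be
the farthest position served by the $k$th of them. The phase ends with the
first slot in which a wasteful term appears, or in which the delay $W$ paid by
the strategy in this phase reaches $5M$. By Lemma~\ref{lem:bid}, some request
remains unserved until a wasteful term appears, so the phase does end.

Let $A$ be the cost of the phase, and let $O$ be its optimum. If $W\ge5M$, then
$A\ge5O$. Otherwise, let $b_{k+1}$ be the first wasteful term. Only positions up
to $a_k$ ever had a positive rate, so $O\le a_k$. The strategy pays all of the
delay except in at most $J+1$ slots, so $O\le W+\eps$. Hence
\[
A\ge s_{k+1}+W\ge(1+\gamma)O-\eps .
\]
In both cases $A\ge1$, and therefore $(1+\eps)A\ge(1+\gamma)O$.

By Observation~\ref{obs:repeat} with $K\to\infty$, the ratio in the general
problem is at least $(1+\gamma)/(1+\eps)$. In the single-phase problem, scaling
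all positions and rates by a large factor gives the same bound. Letting
$\gamma\to4$ and $\eps\to0$ completes the proof of Theorem~\ref{thm:det}.

\section{An Optimal Randomized Strategy}
\label{sec:alg}

In this section we develop a $c$-competitive strategy for the single-phase
problem. We proceed in two steps. First we construct a \emph{profile}, which
specifies how much probability mass has been spent on each service length, and
we bound its cost. Then we show how to realize the profile by an online
strategy.

The profile follows a simple rule. A length $b$ receives no mass until the
delay recorded at positions up to $b$ reaches $ub$. At that moment it receives
an initial amount, and from then on its mass grows multiplicatively. The
multiplicative growth and the delay of the unserved requests will together cost
at most $\opt$. The initial amounts will cost at most $(c-1)\opt$.

\subsection{The Profile}

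Define
\[
G(v)=\begin{cases}0&0\le v<u,\\ (1-u)\,e^{v-u}&v\ge u.\end{cases}
\]
The function $G$ is non-decreasing, and it has the following two properties:
\begin{equation}\label{eq:G}
\int_0^1\frac{G(v)}{v}\,dv=1,
\qquad\qquad
G(v)=(1-u)\,\mathbf 1[v\ge u]+\int_0^vG(s)\,ds .
\end{equation}
The first is a restatement of Eq.~\eqref{eq:u}, and the second follows by
integration.

Each position $i$ has a \emph{charge} $y_i(t)$, which is initially $0$. Put
$x_{n+1}=\infty$, and define
\begin{equation}\label{eq:profile}
L_i=\sum_{j\le i}y_j,\qquad
m_i=\int_{x_i}^{x_{i+1}}G\Bigl(\frac{L_i}{b}\Bigr)\frac{db}{b},\qquad
C_i=\sum_{j\ge i}m_j .
\end{equation}
We call $m_i$ the \emph{mass} of the service of length $x_i$, and $C_i$ the
\emph{coverage} of position $i$. A position is charged for its delay as long as
it is not fully covered:
\begin{equation}\label{eq:charge}
y_i'(t)=\begin{cases}r_i(t)&\text{if }C_i(t)<1,\\0&\text{otherwise.}\end{cases}
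\end{equation}

This process is well defined. Substituting $v=L_i/b$, we get
$m_i=\int_{L_i/x_{i+1}}^{L_i/x_i}G(v)\,dv/v$. Hence $m_i$ is a non-decreasing,
locally Lipschitz function of $L_i$ that has a right derivative everywhere.
Moreover, $C_1\ge\dots\ge C_n$. Let $\ell(t)$ be the largest $i$ with
$C_i(t)\ge1$, or $0$ if there is no such $i$. Then $\ell$ is non-decreasing. We
call a maximal time interval on which $\ell$ is constant an \emph{epoch}. During
an epoch, exactly the positions $i>\ell$ are charged. It follows that every
$m_i$ is absolutely continuous in time, and that both $m_i(t)$ and its right
derivative $m_i'(t)$ are known at time $t$.

Let $D=L_n(\tau)$ be the total charge at the end of the game. We first show
that $D$ is a lower bound on the optimal cost.

\begin{lemma}\label{lem:dual}
$D\le\opt(\tau)$.
\end{lemma}
\begin{proof}
We claim that $L_i(t)\le x_i$ for all $i$ and $t$. Suppose that $L_i(t)=x_i$.
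Then $L_j(t)\ge x_i$ for all $j\ge i$. By the monotonicity of $G$ and
Eq.~\eqref{eq:G},
\[
C_i(t)\ge\int_{x_i}^\infty G\Bigl(\frac{x_i}{b}\Bigr)\frac{db}{b}
=\int_0^1\frac{G(v)}{v}\,dv=1 .
\]
Thus $C_j\ge1$ for every $j\le i$ from time $t$ on, and $L_i$ never grows
again. Since $L_i$ is continuous, the claim follows.

Now put $L_0=0$. For every $0\le i\le n$,
\[
D=L_i(\tau)+\sum_{j>i}y_j(\tau)\le x_i+\sum_{j>i}\int_0^\tau r_j(t)\,dt ,
\]
and the lemma follows from Eq.~\eqref{eq:opt}.
\end{proof}

The \emph{service cost} and the \emph{delay cost} of the profile are,
respectively,
\[
B=\sum_i x_i\,m_i(\tau)
\qquad\text{and}\qquad
R=\sum_i\int_0^\tau\max\{0,1-C_i(t)\}\,r_i(t)\,dt .
\]

\begin{lemma}\label{lem:cost}
$B+R\le c\cdot D$.
\end{lemma}
\begin{proof}
By Eq.~\eqref{eq:charge},
\begin{equation}\label{eq:R}
R=\sum_j\int_0^\tau\bigl(1-C_j(t)\bigr)\,y_j'(t)\,dt .
\end{equation}
Since $x_i\le b$ in the integral that defines $m_i$, we have
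\[
B\le\sum_i\int_{x_i}^{x_{i+1}}G\Bigl(\frac{L_i(\tau)}{b}\Bigr)\,db .
\]
By the second identity in Eq.~\eqref{eq:G}, for every $i$ and $b$,
\[
G\Bigl(\frac{L_i(\tau)}{b}\Bigr)
=(1-u)\,\mathbf 1[L_i(\tau)\ge ub]
+\int_0^\tau G\Bigl(\frac{L_i(t)}{b}\Bigr)\frac{L_i'(t)}{b}\,dt .
\]
We integrate the two terms over $b\in[x_i,x_{i+1})$ and sum over $i$. The first
term vanishes when $b>D/u$, so it contributes at most $(1-u)D/u=(c-1)D$. The
second term contributes
\[
\sum_i\int_0^\tau m_i(t)\,L_i'(t)\,dt
=\sum_j\int_0^\tau C_j(t)\,y_j'(t)\,dt .
\]
Adding Eq.~\eqref{eq:R}, we obtain
\[
B+R\le(c-1)D+\sum_j\int_0^\tau y_j'(t)\,dt=c\cdot D .\qedhere
\]
\end{proof}

\subsection{Constructing the Online Strategy}

It remains to realize the profile. The \emph{state} of a strategy is the index
of the farthest position that it has served, or $0$ if it has served none.
Every service is paid for in full, so we cannot move through the states one at
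a time. Instead, all new mass is taken from the lowest occupied state.

\begin{lemma}\label{lem:round}
There is a non-clairvoyant randomized strategy whose expected cost is at most
$B+R$.
\end{lemma}
\begin{proof}
Consider an epoch that starts at time $t_0$, and in which $\ell=i<n$. If the
state at time $t_0$ is greater than $i$, the strategy does nothing during the
epoch. If the state is $i$, it draws $V$ uniformly from $(C_{i+1}(t_0),1)$ and
waits for the first time $T$ at which $C_{i+1}(T)=V$. It then performs one
service. The length of this service is $x_j$ with probability
$m_j'(T)/C_{i+1}'(T)$, for each $j>i$.

We prove by induction on the epochs that at every time $t$,
\begin{equation}\label{eq:inv}
\Pr[\text{state}<\ell(t)]=0
\qquad\text{and}\qquad
\Pr[\text{state}=j]=m_j(t)\quad\text{for all }j>\ell(t).
\end{equation}
This is true at time $0$, when all masses are $0$. Assume that it is true at
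time $t_0$. Then the state at time $t_0$ is $i$ with probability
$1-C_{i+1}(t_0)>0$. Given this event, the time $T$ has density
$C_{i+1}'(t)/(1-C_{i+1}(t_0))$ on the epoch. In particular, $C_{i+1}'(T)>0$
almost surely. The probability of moving to state $j>i$ during $[t_0,t]$ is
therefore
\begin{equation}\label{eq:move}
\int_{t_0}^tC_{i+1}'(s)\,\frac{m_j'(s)}{C_{i+1}'(s)}\,ds=m_j(t)-m_j(t_0).
\end{equation}
No state $j>i$ is left during the epoch, so Eq.~\eqref{eq:inv} holds throughout
the epoch.

Suppose that the epoch ends at time $t_1$, and let $i'=\ell(t_1)$. By
continuity, $C_{i+1}(t_1)=1$, so state $i$ is now empty. Furthermore,
$1=C_{i+1}(t_1)\ge C_{i'}(t_1)\ge1$, so $m_j(t_1)=0$ for $i<j<i'$. Thus
Eq.~\eqref{eq:inv} holds at time $t_1$ as well.

By Eq.~\eqref{eq:inv}, position $j$ is unserved at time $t$ with probability
$\max\{0,1-C_j(t)\}$, so the expected delay is $R$. By Eq.~\eqref{eq:move}, a
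service of length $x_j$ is performed before time $\tau$ with probability at
most $m_j(\tau)$, so the expected cost of the services is at most $B$.
\end{proof}

Lemmas~\ref{lem:dual}, \ref{lem:cost} and~\ref{lem:round} yield the following.

\begin{theorem}\label{thm:ub}
There is a non-clairvoyant randomized strategy for the single-phase problem
whose expected cost is at most $c\cdot\opt(\tau)$ for every instance and every
$\tau$.
\end{theorem}

\section{A Matching Lower Bound}
\label{sec:lb}

In this section we show that $c$ cannot be improved. We construct a random
input in which delay accumulates at one position at a time, and the position
moves away from the origin. At every moment, the expected future delay within
distance $b$ of the origin is at most $b$. Hence no service is worth more than
its price, and an online strategy can do no better than pay all of the delay.
The game ends when the next position is farther than $c$ times the current
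offline cost. We will see that this makes the expected offline cost a $1/c$
fraction of the expected delay, up to an additive constant.

\paragraph{The input.}
Let $R_2,R_3,\dots$ be uniform on $(0,1)$, and let $E_1,E_2,\dots$ be
exponential with mean $1$, all independent. Define $X_1=1$, $O_0=u$, and for
$i\ge1$,
\[
X_{i+1}=X_i/R_{i+1},\qquad Y_i=X_iE_i,\qquad O_i=\min\{X_i,\,O_{i-1}+Y_i\}.
\]
Time is divided into consecutive \emph{stages}. Stage $i$ has location $X_i$
and duration $Y_i$. Fix an integer $n$, and let $N$ be the first index $i\ge1$
such that $X_{i+1}>c\,O_i$ or $i=n$. The game ends after stage $N$, at time
$S=\sum_{i\le N}Y_i$.

Since $O_i\le X_i$, we have $X_i\le c^{n-1}$ for all $i\le N$. Fix $\eps>0$,
and release one request at each position $(1+\eps)^j$ for $0\le j\le J$, where
$(1+\eps)^J\ge c^{n-1}$. During stage $i\le N$, the nearest request whose
position is at least $X_i$ has rate $1$, and all other requests have rate $0$.
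The total delay offered is thus $S$.

Unrolling the recurrence shows that $O_N$ is the minimum of $u+S$ and the
quantities $X_i+\sum_{i<j\le N}Y_j$ for $i\le N$. Comparing with
Eq.~\eqref{eq:opt}, we get
\begin{equation}\label{eq:optO}
\opt(S)\le(1+\eps)\,O_N .
\end{equation}

\begin{lemma}\label{lem:online}
The expected cost of every non-clairvoyant strategy on this input is at least
$\E[S]$.
\end{lemma}
\begin{proof}
We may assume that the strategy is deterministic, and that each of its services
serves a new request, so that there are at most $J+1$ services. Let $X(t)$ be
the location of the stage in progress at time $t$, where the stages continue
forever regardless of $N$. Then $X(\cdot)$ is a Markov jump process. It stays
at $x$ for an exponential time with mean $x$, and its successive locations form
a Poisson process of rate $1$ on the logarithmic scale. Started from $x\le b$,
the expected time that it spends in $(0,b]$ is
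\[
x+\int_x^bz\,\frac{dz}{z}=b .
\]
Started from $x>b$, it spends no time there.

Everything that the strategy has seen by time $t$ is determined by $X(\cdot)$ on
$[0,t]$, and so is the event $\{S\le t\}$. Thus the time $T$ of a service is a
stopping time, and its length $b$ is determined at time $T$. This service can
save delay only at times $t\ge T$ with $X(t)\le b$. By the strong Markov
property, the conditional expectation of the saving is at most $b$, which is
the cost of the service. The cost of the strategy is at least $S$ plus the cost
of its services minus their savings, and the lemma follows.
\end{proof}

It remains to compare $\E[S]$ with $\E[O_N]$. We use the notation
\[
A_i=\{N\ge i\},\qquad \mu_i=\E[X_i\mathbf 1_{A_i}],\qquad
U_i=\frac{O_{i-1}}{X_i},\qquad Z_i=\frac{O_i}{X_i}.
\]
The definitions give
\begin{equation}\label{eq:chain}
U_1=u,\qquad Z_i=\min\{1,\,U_i+E_i\},\qquad U_{i+1}=Z_iR_{i+1},
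\end{equation}
and $A_{i+1}=A_i\cap\{U_{i+1}\ge u\}$ for $i<n$. In particular,
$u\le U_i\le Z_i\le1$ on $A_i$. Since $E_i$ is independent of $X_i$, $U_i$ and
$A_i$, we have
\begin{equation}\label{eq:S}
\E[S]=\sum_{i=1}^n\mu_i .
\end{equation}

The next lemma is the only place in this section where Eq.~\eqref{eq:u} is
used. It shows that the stopping rule is critical: the growth of the locations
exactly balances the probability of stopping.

\begin{lemma}\label{lem:critical}
$1/e\le\mu_i\le1$ for all $1\le i\le n$.
\end{lemma}
\begin{proof}
For $v\in[u,1]$, define
\[
h(v)=e^v+v\,I(v)\qquad\text{and}\qquad k(v)=e^v-(1-v)\,I(v).
\]
Since $I'(v)=-e^v/v$, differentiation gives
\[
k'(v)=\frac{h(v)}{v}\qquad\text{and}\qquad h'(v)=I(v)=h(v)-k(v).
\]
Also $h(1)=k(1)=e$, and $k(u)=0$ by Eq.~\eqref{eq:u}. It follows that
\begin{equation}\label{eq:k}
\int_u^z\frac{h(v)}{v}\,dv=k(z)\qquad(u\le z\le1).
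\end{equation}
Moreover, $(e^{-s}h(s))'=-e^{-s}k(s)$. Hence, for an exponential random
variable $E$ with mean $1$,
\begin{equation}\label{eq:h}
\E\bigl[k(\min\{1,v+E\})\bigr]
=\int_v^1e^{v-s}k(s)\,ds+e^{v-1}k(1)=h(v).
\end{equation}

Let $i<n$, and condition on the first $i$ stages, assuming that $A_i$ holds. By
Eq.~\eqref{eq:chain}, $U_{i+1}$ is uniform on $(0,Z_i)$, and
$X_{i+1}=X_iZ_i/U_{i+1}$. By Eq.~\eqref{eq:k}, the conditional expectation of
$X_{i+1}h(U_{i+1})\mathbf 1_{A_{i+1}}$ is
\[
\int_u^{Z_i}\frac{X_iZ_i}{v}\,h(v)\,\frac{dv}{Z_i}=X_i\,k(Z_i).
\]
Averaging over $E_i$ by Eq.~\eqref{eq:h}, we obtain
\[
\E\bigl[X_{i+1}h(U_{i+1})\mathbf 1_{A_{i+1}}\bigr]
=\E\bigl[X_i\,k(Z_i)\mathbf 1_{A_i}\bigr]
=\E\bigl[X_i\,h(U_i)\mathbf 1_{A_i}\bigr].
\]
Therefore $\E[X_ih(U_i)\mathbf 1_{A_i}]=h(u)$ for all $i\le n$. The function
$h$ is increasing, so $h(u)\le h(U_i)\le e$ on $A_i$. Thus
$h(u)/e\le\mu_i\le1$, and the lemma follows because $h(u)\ge1$.
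\end{proof}

\begin{lemma}\label{lem:offline}
$\E[O_N]\le\E[S]/c+1$.
\end{lemma}
\begin{proof}
Let $i<n$. Given the first $i$ stages, and assuming that $A_i$ holds, the game
ends after stage $i$ with probability $u/Z_i$. Hence
\[
\E\bigl[O_N\mathbf 1_{\{N=i\}}\bigr]
=\E\Bigl[O_i\,\frac{u}{Z_i}\,\mathbf 1_{A_i}\Bigr]=u\,\mu_i .
\]
For $i=n$ we have $O_n\le X_n$, so $\E[O_N\mathbf 1_{\{N=n\}}]\le\mu_n\le1$ by
Lemma~\ref{lem:critical}. Summing over $i$ and using Eq.~\eqref{eq:S}
completes the proof.
\end{proof}

We conclude with the following theorem.

\begin{theorem}\label{thm:lb}
Every non-clairvoyant randomized strategy has competitive ratio at least $c$,
both in the single-phase problem and in the general problem. Consequently, the
optimal ratio for the single-phase problem is exactly $c$.
\end{theorem}
\begin{proof}
Suppose that a strategy is $\rho$-competitive for the single-phase problem, with
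additive constant $\beta$. Averaging over the random input, and using
Lemma~\ref{lem:online}, Eq.~\eqref{eq:optO} and Lemma~\ref{lem:offline}, we get
\[
\E[S]\le\rho\,(1+\eps)\bigl(\E[S]/c+1\bigr)+\beta .
\]
By Eq.~\eqref{eq:S} and Lemma~\ref{lem:critical}, $\E[S]\ge n/e$. Letting
$n\to\infty$ and then $\eps\to0$ gives $\rho\ge c$.

For the general problem, play $K$ independent copies of the input as in
Section~\ref{sec:model}, with $M=(1+\eps)^J$. A service performed before a phase
begins serves none of its requests. Hence Lemma~\ref{lem:online} applies to
each phase, conditioned on the preceding phases. By
Observation~\ref{obs:repeat}, a $\rho$-competitive strategy satisfies
\[
K\,\E[S]\le\rho\Bigl(K(1+\eps)\bigl(\E[S]/c+1\bigr)+M\Bigr)+\beta .
\]
The set of positions does not depend on $K$. Letting $K\to\infty$, then
$n\to\infty$, and then $\eps\to0$ gives $\rho\ge c$. The last statement of the
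theorem follows from Theorem~\ref{thm:ub}.
\end{proof}

\end{document}
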